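# The matrix Waring problem over finite fields for exponents up to $q^{cn^2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every matrix in $M_n(\mathbb F_q)$ is a sum of two $k$th powers as soon as $\#M_n(\mathbb F_q)\ge k^{640}$. Thus the constant in Larsen's conjecture is polynomial in $k$. The range $k\le q^{cn^2}$ is optimal up to the value of $c$; the previously known range was about $k\le q^{n/4}$. For $q=2,3$ we show that the least exponent for which the conclusion fails is $q^{(3/\pi^2+o(1))n^2}$. Over every prime field we obtain the same sharp threshold for matrices without a very large eigenspace.

## 1. Introduction

For $n\ge2$, let $\kappa(n,q)$ be the least $k\geq 1$ such that some matrix in $M_n(\mathbb F_q)$ is not a sum of two $k$th powers.

### Known results

Kishore and Singh [KS] proved that every matrix in $M_n(\mathbb F_q)$ is a sum of two $k$th powers when $q$ is large in terms of $k$. This has been strengthened several times.

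- Kishore, Vasiu and Zhan [KVZ] showed that $q\ge(k-1)^4+6k$ suffices, and obtained further results under arithmetic conditions on $k$. They also observed that the conclusion fails when $n\geq2$ and the exponent of $GL_n(\mathbb F_q)$ divides $k$. So $\kappa(n,q)$ is finite.
- Breaz [B] showed that $q^n>(k-1)^4$ suffices when $q\ne2$. For nonscalar matrices he allows $k$ up to about $q^{n/2-1}$.
- Kishore and Mallick [KM] proved Larsen's conjecture that a condition $q^{n^2}>C_k$ suffices. Their constant is $C_k=(4k)^{8\lceil 8\log_2(4k)\rceil}$.
- Luo, Yang and Cao [LYC] showed, for all $q$ and $k\ge5$, that if $q^n>(k-1)^2(k-2)^2+3k-1$, then every nonzero matrix is a sum of two $k$th powers of invertible matrices.

These results give $\log_q\kappa(n,q)\ge n/4-O(1)$, and they give Larsen's conjecture with $C_k=\exp(O(\log^2k))$.

### New results

**Theorem A.** *Let $n\ge1$, $k\ge2$ and $q^{n^2}\ge k^{640}$. Then every nonzero matrix in $M_n(\mathbb F_q)$ equals $X^k+Y^k$ with $X,Y$ invertible and semisimple. In particular, every matrix in $M_n(\mathbb F_q)$ is a sum of two $k$th powers.*

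**Theorem B.** *For $n\ge 2$, with absolute implied constants,*
$$\log_q\kappa(n,q)=\frac{3}{\pi^2}n^2+O(n\log n)\qquad\text{if } q\in\{2,3\},$$
$$\frac{n^2}{640}<\log_q\kappa(n,q)\le\frac{3}{4\pi^2}n^2+O(n\log n)\qquad\text{if } q\ge4 .$$

So $\log\kappa(n,q)$ has order $\log\#M_n(\mathbb F_q)$, uniformly in $n$ and $q$. The number $640$ in Theorem A cannot be replaced by anything smaller than $4\pi^2/3=13.15\ldots$

Call $Z\in M_n(\mathbb F_q)$ *balanced* if $\dim\ker(Z-cI)\le n/2$ for all $c\in\mathbb F_q\setminus\{0,1,2\}$. For $q\le3$ every matrix is balanced. In general, a union bound over $c$ and over subspaces shows that the proportion of unbalanced matrices is at most $4q^{1-n^2/4}$.

**Theorem C.** *Fix a prime $p$ and $\varepsilon>0$. If $n$ is sufficiently large and $k\le p^{(3/\pi^2-\varepsilon)n^2}$, then every balanced matrix in $M_n(\mathbb F_p)$ is a sum of two $k$th powers. This is false with any larger constant in place of $3/\pi^2$.*

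Theorem A goes beyond the range $k\le q^{n/4}$ exactly when $n>160$. We have not optimized the constant $640$, and we do not determine the leading constant in Theorem B for $q\ge4$.

### Method

As in [B] and [KM], we decompose a nonscalar matrix into two summands with prescribed characteristic polynomials. Those papers use $k$th powers in $\mathbb F_{q^n}$ and $\mathbb F_{q^{n-1}}$, and an exponent of size $q^{O(n)}$ can make all of these equal to $0$ or $1$. We instead choose the degrees of the extensions according to $k$. The numbers $q^m-1$ share few factors, so one exponent of size $q^{cn^2}$ cannot spoil too many degrees (Lemma 8). For Theorems B and C we show that a single unspoiled degree is enough (Proposition 10).

We use the Hasse–Weil bound, the absolute value of Gauss sums, and classical facts on cyclotomic polynomials. Theorem C also uses an estimate of Bourgain and Chang, stated in Section 6.

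We write $\chi_A$ for the characteristic polynomial of $A$. For a monic polynomial $f$, we write $C(f)$ for its companion matrix and $\operatorname{tr}f$ for the sum of its roots.

## 2. Linear algebra

In this section $F$ is any field and $V=F^n$.

**Lemma 1.** *Let $Z\in M_n(F)$. Let $h$ be the largest integer for which there are vectors $u_1,\dots,u_h$ with $u_1,\dots,u_h,Zu_1,\dots,Zu_h$ linearly independent. Then $h=\lfloor n/2\rfloor$, or $\operatorname{rank}(Z-cI)=h$ for some $c\in F$.*

*Proof.* Suppose $2h\le n-2$. Put $U=\langle u_1,\dots,u_h\rangle$ and $S=U\oplus ZU$. For $x\notin S$, maximality gives $Zx\in c_xx+S$ for some $c_x\in F$. If $x,y$ are independent modulo $S$, then $c_x=c_{x+y}=c_y$. Since $\dim V/S\ge2$, it follows that $c_x$ is a constant $c$.

Put $T=Z-cI$. The set $V\setminus S$ spans $V$, so $TV\subseteq S=U\oplus TU$. It suffices to show that $TV=TU$.

If not, some $x\notin S$ has $Tx\notin TU$. Choose $y$ independent of $x$ modulo $S$. Subtracting elements of $U$ from $x$ and $y$, we may assume that $Tx,Ty\in U$ and $Tx\ne0$. Changing the basis of $U$, we may assume $u_1=Tx$.

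Consider the $h+1$ vectors $x,\ u_1+y,\ u_2,\dots,u_h$. The span of these vectors and their images under $T$ contains $x$, $U$ and $y$. As $Ty\in U$, it also contains $TU$. So it has dimension $2h+2$. Using images under $Z$ gives the same span, which contradicts maximality. ∎

Note that $h\ge1$ when $Z$ is nonscalar.

**Lemma 2.** *Let $Z\in M_n(F)$ be nonscalar and let $0\le r\le n/2-1$. Then $Z$ is similar to a matrix*
$$\begin{pmatrix}cI_r&*\\ *&Z'\end{pmatrix}$$
*in which $Z'$ is nonscalar, and either $c=0$ or $\dim\ker(Z-cI)>n/2$.*

*Proof.* Take $h$ and the $u_i$ as in Lemma 1.

If $h=\lfloor n/2\rfloor$, put $c=0$ and $T=Z$. Extend the vectors $u_i,Tu_i$ to a basis and select $u_1,\dots,u_r$. Here $r\le h-1$.

Otherwise some $T=Z-cI$ has rank $h<n/2$, and $V=U\oplus\ker T$. Extend the vectors $u_i,Tu_i$ to a basis using $n-2h$ vectors of $\ker T$. Select $r$ vectors from among these added vectors and $u_1,\dots,u_{h-1}$. This is possible because $n-h-1\ge r$.

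In both cases, $T$ sends each selected vector to $0$ or to an unselected basis vector. So the block of $Z$ on the selected vectors is $cI_r$. Both $u_h$ and $Tu_h$ are unselected, so $Z'$ has a nonzero off-diagonal entry. ∎

A matrix $(h_{ij})$ is *unreduced upper Hessenberg* if all $h_{j+1,j}$ are nonzero and $h_{ij}=0$ for $i>j+1$. The next lemma is classical.

**Lemma 3.** *Let $H$ be an unreduced upper Hessenberg $N\times N$ matrix, and let $f$ be monic of degree $N$ with $\operatorname{tr}f=\operatorname{tr}H$. One can change $h_{12},\dots,h_{1N}$ so that $\chi_H=f$.*

*Proof.* Let $Q_j$ be the characteristic polynomial of the principal block on the indices greater than $j$, with $Q_N=1$. Expansion along the first row gives
$$\chi_H=(x-h_{11})Q_1-\sum_{j=2}^N h_{1j}\,h_{21}h_{32}\cdots h_{j,j-1}\,Q_j .$$
By the trace condition, $f-(x-h_{11})Q_1$ has degree at most $N-2$. The polynomials $Q_2,\dots,Q_N$ form a basis of the polynomials of degree at most $N-2$. ∎

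For $F\ne\mathbb F_2$ the following proposition is contained in Breaz's decomposition lemma [B]. A related statement with irreducibility hypotheses, which covers $\mathbb F_2$, is in [KM]. We need reducible polynomials over $\mathbb F_2$ as well, so we give a proof valid over all fields.

**Proposition 4.** *Let $Z\in M_n(F)$ be nonscalar. Let $f,g$ be monic of degree $n$, each with a root in $F$, and suppose $\operatorname{tr}f+\operatorname{tr}g=\operatorname{tr}Z$. Then $Z=A+B$ with $\chi_A=f$ and $\chi_B=g$.*

*Proof.* Write $f=(x-\alpha)f_1$ and $g=(x-\beta)g_1$.

*Case 1: $n=2$.* Write $f_1=x-\alpha'$ and $g_1=x-\beta'$. Take $v$ with $v,Zv$ independent. In the basis $v,\ Zv-(\alpha+\beta)v$, the diagonal of $Z$ is $(\alpha+\beta,\alpha'+\beta')$. Split $Z$ into an upper triangular matrix with diagonal $(\alpha,\alpha')$ and a lower triangular matrix with diagonal $(\beta,\beta')$.

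*Case 2: $Z-cI$ has rank one for some $c\in F$.* Put $\tilde g(x)=(-1)^ng(c-x)$. If $f\ne\tilde g$, let $A=C(f)$ and $\tilde A=C(\tilde g)$. If $f=\tilde g$, let $A=C(f_1)\oplus(\alpha)$, and obtain $\tilde A$ from $A$ by putting $1$ in position $(1,n)$.

In both cases $\chi_A=f$, $\chi_{\tilde A}=\tilde g$, and $A-\tilde A$ has rank one and trace $\operatorname{tr}(Z-cI)$. Rank one matrices with equal traces are similar. After a simultaneous conjugation we therefore have $A-\tilde A=Z-cI$. Take $B=cI-\tilde A$.

*Case 3: $n\ge3$ and Case 2 does not apply.* We claim there is a basis $e_1,\dots,e_n$ with
$$Ze_1=e_2,\qquad Ze_n\in e_{n-1}+Fe_1. \tag{1}$$
If $n\ge4$, then Lemma 1 gives $h\ge2$, and we take $e_1=u_1$, $e_2=Zu_1$, $e_{n-1}=Zu_2$, $e_n=u_2$. If $n=3$, then $Z$ has a cyclic vector $v$ by the rational canonical form, and we take $e_1=Zv$, $e_2=Z^2v$, $e_3=v+Zv$.

Work in this basis. In each position we specify one of $a_{ij},b_{ij}$, and the other is determined by $A+B=Z$. Let $A'$ be the principal block of $A$ on the indices $1,\dots,n-1$. Let $B'$ be the principal block of $B$ on the indices $2,\dots,n$.

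- Specify the first and last columns by $Be_1=\beta e_1$ and $Ae_n=\alpha e_n$.
- For $2\le j<i\le n-1$, put $a_{ij}=b_{ji}=1$ if $i=j+1$, and $a_{ij}=b_{ji}=0$ otherwise.
- Choose $a_{22},\dots,a_{n-1,n-1}$ so that $\operatorname{tr}A'=\operatorname{tr}f_1$. Then $\operatorname{tr}B'=\operatorname{tr}g_1$.

By (1), $A'$ is unreduced upper Hessenberg, and so is $B'$ once the order of its indices is reversed.

The positions $(1,j)$ and $(n,j)$ with $2\le j\le n-1$ remain. The former occur in $A'$ but not in $B'$, and the latter occur in $B'$ but not in $A'$. By Lemma 3 we can fill them independently so that $\chi_{A'}=f_1$ and $\chi_{B'}=g_1$. Then $\chi_A=f$ and $\chi_B=g$. ∎

## 3. Powers in extension fields

Fix $q$ and $k$. For $m\ge1$ put
$$d_m=\gcd(k,q^m-1),\qquad H_m=\{y^k:y\in\mathbb F_{q^m}^\times\}.$$
Thus $H_m$ is the subgroup of index $d_m$ in $\mathbb F_{q^m}^\times$. Let $G_m$ be the set of elements of $H_m$ of degree exactly $m$ over $\mathbb F_q$. For $y\in G_m$, let $P_y$ be its minimal polynomial. Then $\operatorname{tr}P_y=\operatorname{Tr}y$, where $\operatorname{Tr}$ is the trace from $\mathbb F_{q^m}$ to $\mathbb F_q$.

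**Lemma 5.** *If $\chi_A$ is a product of distinct polynomials $P_{y_i}$ with $y_i\in G_{m_i}$, then $A$ is the $k$th power of an invertible semisimple matrix.*

*Proof.* Since $\chi_A$ is squarefree, $A$ is similar to multiplication by $(y_i)_i$ on $\prod_i\mathbb F_{q^{m_i}}$. This element is the $k$th power of a unit, and multiplication by that unit is invertible and semisimple. ∎

The next two estimates are standard.

**Lemma 6.** *Let $Q=q^m\ge16$ and $a\in\mathbb F_Q^\times$. The number of pairs $(y,y')\in H_m^2$ with $y+y'=a$ is greater than $Q/d_m^2-\sqrt Q$.*

*Proof.* Put $d=d_m$. The projective curve $u^d+v^d=aw^d$ is smooth of genus $(d-1)(d-2)/2$, and at most $3d$ of its points have $uvw=0$. By the Hasse–Weil bound, the number of its other $\mathbb F_Q$-points is at least
$$Q+1-(d-1)(d-2)\sqrt Q-3d=Q-d^2\sqrt Q+(3d-2)(\sqrt Q-1)-1>Q-d^2\sqrt Q .$$
Each pair $(y,y')$ comes from exactly $d^2$ such points. ∎

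**Lemma 7.** *If $m\ge2$ and $q^{(m-1)/2}\ge6d_m$, then $\operatorname{Tr}G_m+\operatorname{Tr}G_m=\mathbb F_q$.*

*Proof.* Put $Q=q^m$, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$. Fewer than $2\sqrt Q$ elements of $\mathbb F_Q$ have degree less than $m$. Hence
$$|G_m|\ge Q/d_m-3\sqrt Q\ge(6\sqrt q-3)\sqrt Q\ge3\sqrt{qQ}.$$
For $c\in\mathbb F_q^\times$, the sum $\sum_{y\in H_m}\psi(c\operatorname{Tr}y)$ is an average of Gauss sums, so its modulus is at most $\sqrt Q$. Therefore $S(c)=\sum_{y\in G_m}\psi(c\operatorname{Tr}y)$ satisfies $|S(c)|\le3\sqrt Q$. The number of pairs in $G_m^2$ whose traces add up to a given $t$ is
$$\frac1q\Big(|G_m|^2+\sum_{c\ne0}\psi(-ct)S(c)^2\Big)\ge\frac{9qQ-9(q-1)Q}{q}>0.\qquad∎$$

## 4. Proof of Theorem A

The following lemma is the source of the quadratic exponent. Its proof adapts Erdős's device, for products of consecutive integers, of discarding for each prime the term of largest valuation.

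**Lemma 8.** *If $W$ is a set of $L$ consecutive positive integers, then*
$$\prod_{m\in W}d_m\le k\,q^{L(L-1)/2}.$$

*Proof.* Put $\Pi_j=\prod_{i=1}^j(q^i-1)$. It suffices to show that $\prod_{m\in W}d_m$ divides $k\,\Pi_{L-1}$.

Fix a prime $\ell$, with valuation $v$, and choose $m_0\in W$ maximizing $v(d_{m_0})$. We have $v(d_{m_0})\le v(k)$. For every other $m\in W$, the number $\ell^{v(d_m)}$ divides both $q^m-1$ and $q^{m_0}-1$, so it divides $q^{|m-m_0|}-1$. If $W$ has $a$ elements below $m_0$ and $b$ elements above it, then
$$\sum_{m\ne m_0}v(d_m)\le v(\Pi_a\Pi_b)\le v(\Pi_{L-1}).$$
The last inequality holds because the Gaussian binomial coefficient $\Pi_{a+b}/(\Pi_a\Pi_b)$ is an integer. ∎

Call $m$ *good* if $d_m\le q^{m/4}$.

**Proposition 9.** *Let $n>160$, $k\le q^{n^2/640}$ and $N\in\{n-1,n\}$. Then $N=m+m'$ with $m,m'$ good and $70\le m<m'$.*

*Proof.* Let $t$ be an integer nearest to $(N-9)/34$. For $1\le i\le t$ put $m_i=\lceil N/2\rceil-i$ and $m_i'=N-m_i$. Then $70\le m_i<m_i'$. These $2t$ integers are distinct and lie in a set of $2t+1$ consecutive positive integers.

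Suppose that each pair has a member that is not good. Then $\log_q(d_{m_i}d_{m_i'})>m_i/4$ for every $i$, and Lemma 8 gives
$$\log_qk+t(2t+1)>\frac14\sum_{i=1}^t m_i\ge\frac{t(N-t-1)}8 .$$
Hence
$$\log_qk>\frac{t(N-9-17t)}8=\frac{(N-9)^2}{544}-\frac{17}8\Big(t-\frac{N-9}{34}\Big)^2\ge\frac{(n-10)^2}{544}-\frac{17}{32}.$$
Since $n>160$, we have $n-10\ge15n/16$, and the right side is at least $n^2/619-17/32>n^2/640$. This is a contradiction. ∎

*Proof of Theorem A.* Let $Z\ne0$. If $n\le160$, then
$$q^n\ge k^{640/n}\ge k^4\ge16, \tag{2}$$
so $n$ itself is good.

**Scalar matrices.** Let $Z=aI$. If $n\le160$, put $E=\mathbb F_{q^n}$. If $n>160$, write $n=m+m'$ as in Proposition 9 and put $E=\mathbb F_{q^m}\times\mathbb F_{q^{m'}}$. By Lemma 6, $a$ is a sum of two $k$th powers of units of $E$. Multiplication by these units on $E\cong\mathbb F_q^n$ gives $X$ and $Y$.

**Nonscalar matrices.** By Proposition 4, it suffices to find polynomials $f,g$ of degree $n$ of the form in Lemma 5, each with a root in $\mathbb F_q$, such that $\operatorname{tr}f+\operatorname{tr}g=\operatorname{tr}Z$.

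*The case $n=2$.* Here $q\ge k^{160}$, so $|H_1|\ge2$. Choose $\beta\in H_1$ with $a=\operatorname{tr}Z-1-\beta\ne0$. By Lemma 6, more than $q/k^2-\sqrt q>2$ pairs $(y,y')\in H_1^2$ have sum $a$. One of them has $y\ne1$ and $y'\ne\beta$. Take $f=(x-1)(x-y)$ and $g=(x-\beta)(x-y')$.

*The case $3\le n\le160$.* We first check that $q^{(n-2)/2}\ge6k$. For $n\ge16$, (2) gives $q^{(n-2)/2}\ge kq^{n/4-1}\ge8k$. For $n<16$, (2) gives $q^{(n-2)/2}\ge q^{n/6}\ge k^6\ge6k$.

By Lemma 7 there are $y,y'\in G_{n-1}$ with $\operatorname{Tr}y+\operatorname{Tr}y'=\operatorname{tr}Z-2$. Take $f=(x-1)P_y$ and $g=(x-1)P_{y'}$.

*The case $n>160$.* Write $n-1=m+m'$ as in Proposition 9. Both degrees are good and at least $70$, so both satisfy the hypothesis of Lemma 7. Choose any $w\in G_{m'}$, and then choose $y,y'\in G_m$ with
$$\operatorname{Tr}y+\operatorname{Tr}y'=\operatorname{tr}Z-2-2\operatorname{tr}P_w .$$
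Take $f=(x-1)P_wP_y$ and $g=(x-1)P_wP_{y'}$. In each product the factors are distinct, because their degrees are. ∎

## 5. Upper bounds

Let $\Phi_m$ be the $m$th cyclotomic polynomial. We have
$$\Phi_m(q)=q^{\varphi(m)}\prod_{e\mid m}(1-q^{-e})^{\mu(m/e)},$$
and the product lies between $1/4$ and $4$. Put $\Lambda(s)=\prod_{m\le s}\Phi_m(q)$, which is divisible by $q^m-1$ for every $m\le s$. Mertens's estimate for $\sum_{m\le s}\varphi(m)$ gives, uniformly in $q$,
$$\log_q\Lambda(s)=\frac3{\pi^2}s^2+O(s\log 2s). \tag{3}$$

### 5.1. An obstruction over every finite field

This is a quantitative form of the observation in [KVZ] mentioned above. Let $n\geq2$ and $k_0=q^n\Lambda(n)$. For every $X\in M_n(\mathbb F_q)$, the matrix $X^{q^n}$ is semisimple, and its eigenvalues have degree at most $n$. So $X^{k_0}$ is idempotent.

Exactly $q$ elements of $\mathbb F_{q^2}$ have trace $2$, and $1$ is one of them. Since $q^2>2q-1$, there is $\lambda\in\mathbb F_{q^2}\setminus\mathbb F_q$ whose minimal polynomial $P$ has $\operatorname{tr}P\ne2$. Let $Z=C(x^{n-2}P)$. Its eigenspaces are one-dimensional, so it is balanced.

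Suppose $Z=E_1+E_2$ with $E_1,E_2$ idempotent. Over $\mathbb F_{q^2}$, take $v\neq0$ with $Zv=\lambda v$. If $v$ were an eigenvector of one $E_i$, it would be an eigenvector of both, forcing $\lambda\in\{0,1,2\}$. So $\langle v,E_1v\rangle=\langle v,E_2v\rangle$ is a plane on which both $E_i$ act as nonscalar idempotents. Each has trace $1$ on this plane. Hence $(x-\lambda)(x-(2-\lambda))$ divides $x^{n-2}P$, which forces $\operatorname{tr}P=2$, a contradiction.

Thus a balanced matrix fails to be a sum of two $k_0$th powers. By (3), this proves the upper bound in Theorem B for $q\le3$ and the last sentence of Theorem C.

### 5.2. A smaller obstruction for $q\ge4$

Let $n\geq2$ and
$$k_1=n!\,(q^2-1)(q^n-1)\,\Lambda(\lfloor n/2\rfloor).$$
Every $X\in M_n(\mathbb F_q)$ has the following two properties.

(a) *$X^{k_1}$ has an eigenvalue in $\{0,1\}$.* Indeed, $\chi_X$ is irreducible or has an irreducible factor of degree at most $n/2$.

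(b) *Every eigenvalue of $X^{k_1}$ in $\mathbb F_q$ is $0$ or $1$.* Let $y\in\mathbb F_{q^m}^\times$ with $m\le n$. For a prime $\ell\mid q-1$, lifting the exponent gives
$$v_\ell(q^m-1)\le v_\ell(q^2-1)+v_\ell(m)\le v_\ell(k_1).$$
So the order of $y^{k_1}$ is coprime to $q-1$, and $y^{k_1}\in\mathbb F_q$ implies $y^{k_1}=1$.

Suppose $cI=X^{k_1}+Y^{k_1}$. By (a), $X^{k_1}$ has an eigenvalue $\theta\in\{0,1\}$. Then $c-\theta$ is an eigenvalue of $Y^{k_1}$, and (b) gives $c\in\{0,1,2\}$. Hence $\kappa(n,q)\le k_1$ when $q\ge4$. Together with (3) and Theorem A, this proves Theorem B for $q\ge4$.

## 6. The sharp constant

**Proposition 10.** *Suppose that for some $m$ with $2\le m\le n-1$,*
$$|G_m|\ge qn\qquad\text{and}\qquad\operatorname{Tr}G_m+\operatorname{Tr}G_m=\mathbb F_q .$$
*Then every balanced $Z\in M_n(\mathbb F_q)$ is a sum of two $k$th powers.*

*Proof.* The balanced scalar matrices are $0$, $I$ and $2I$, for which the claim is clear. Let $Z$ be nonscalar.

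Write $n-1=jm+r$ with $j\ge1$ and $0\le r<m$. Adding $r\le m-1$ and $r\le n-1-m$ gives $r\le n/2-1$. By Lemma 2 we may assume that
$$Z=\begin{pmatrix}cI_r&Z_{12}\\ Z_{21}&Z'\end{pmatrix},$$
with $Z'$ nonscalar of size $jm+1$. Since $Z$ is balanced, $c\in\{0,1,2\}$. Write $c=a+b$ with $a,b\in\{0,1\}$.

Choose $\Omega\subseteq G_m$ with $|\Omega|\le q$ and $\operatorname{Tr}\Omega=\operatorname{Tr}G_m$. The elements of $G_m$ have at least $qn/m\ge qj\ge q+j-1$ distinct minimal polynomials. Let $R$ be a product of $j-1$ distinct ones, none of which is $P_y$ for any $y\in\Omega$. By hypothesis we can choose $y,y'\in\Omega$ so that
$$f=(x-(1-a))\,R\,P_y,\qquad g=(x-(1-b))\,R\,P_{y'}$$
satisfy $\operatorname{tr}f+\operatorname{tr}g=\operatorname{tr}Z'$. Proposition 4 gives $Z'=A'+B'$ with $\chi_{A'}=f$ and $\chi_{B'}=g$. Then
$$Z=\begin{pmatrix}aI_r&Z_{12}\\0&A'\end{pmatrix}+\begin{pmatrix}bI_r&0\\Z_{21}&B'\end{pmatrix}.$$
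The polynomial $f$ is squarefree and $f(a)\ne0$. So the first summand is similar to $aI_r\oplus(1-a)\oplus C(RP_y)$. This is a $k$th power by Lemma 5, since $0$ and $1$ are $k$th powers. The same argument applies to the second summand. ∎

For $m\ge3$, let $\Phi_m^*$ be the largest divisor of $\Phi_m(q)$ coprime to $m$. We use two classical facts from the proof of Zsigmondy's theorem (see [R]):

- $q$ has order exactly $m$ modulo every prime divisor of $\Phi_m^*$;
- $\Phi_m(q)/\Phi_m^*$ is $1$ or a prime divisor of $m$.

By the first fact, the numbers $\Phi^*_m$ are pairwise coprime. By the second fact and (3), the product $\Delta=\prod_{m=3}^{n-1}\Phi_m^*$ satisfies
$$\log_q\Delta=\frac3{\pi^2}n^2+O(n\log n). \tag{4}$$

Let $K_m$ consist of the $k$th powers of the elements of the subgroup of order $\Phi_m^*$ in $\mathbb F_{q^m}^\times$. It is cyclic of order $t_m=\Phi_m^*/\gcd(k,\Phi_m^*)$. The first fact shows that $K_m\setminus\{1\}\subseteq G_m$. Pairwise coprimality gives
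$$\prod_{m=3}^{n-1}t_m\ge\Delta/k. \tag{5}$$

*Proof of the lower bound in Theorem B for $q\in\{2,3\}$.* We may assume $n\ge4$. Let $k\le\Delta/(4n)^n$. By (5), $t_m\ge4n$ for some $m$ with $3\le m\le n-1$. In particular $|G_m|\ge qn$.

Let $\gamma$ generate $K_m$. The elements $\gamma,\gamma^2,\dots,\gamma^{m+1}$ lie in $G_m$. If they all had the same trace, then $\operatorname{Tr}$ would vanish on the basis $\gamma^i(\gamma-1)$, $1\le i\le m$, of $\mathbb F_{q^m}$, which is impossible. So $\operatorname{Tr}G_m$ has at least two elements. Since $q\le3$, this implies $\operatorname{Tr}G_m+\operatorname{Tr}G_m=\mathbb F_q$.

All matrices are balanced, so Proposition 10 gives $\kappa(n,q)>\Delta/(4n)^n$. Now apply (4). ∎

For Theorem C we use the following result.

**Theorem (Bourgain–Chang [BC]).** *For every $\eta>0$ there are $C,\delta>0$ with the following property. Let $Q=p^m$ with $p$ prime, and let $D\mid Q-1$ satisfy*
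$$\gcd\Big(D,\frac{Q-1}{p^\nu-1}\Big)<p^{-\nu}Q^{1-\eta}\qquad\text{for all }\nu\mid m,\ 1\le \nu<m .$$
*Then $\big|\sum_{x\in\mathbb F_Q}\psi(x^D)\big|\le CQ^{1-\delta}$ for every nontrivial additive character $\psi$ of $\mathbb F_Q$.*

*Proof of Theorem C.* Let $q=p$ and $k\le p^{(3/\pi^2-\varepsilon)n^2}$, with $n$ large. By (4) and (5), some $m$ with $3\le m\le n-1$ has $t_m\ge p^{\varepsilon n/2}$. Put $Q=p^m$ and $D=(Q-1)/t_m$. Then $Q>t_m>Q^{\varepsilon/2}$, and $Q\to\infty$ with $n$, uniformly in $k$.

For a proper divisor $\nu$ of $m$, the number $t_m$ is coprime to $p^\nu-1$. So for large $n$,
$$\gcd\Big(D,\frac{Q-1}{p^\nu-1}\Big)=\frac{Q-1}{t_m(p^\nu-1)}<2p^{-\nu}Q^{1-\varepsilon/2}<p^{-\nu}Q^{1-\varepsilon/4}.$$
We have $\sum_x\psi(x^D)=1+D\sum_{y\in K_m}\psi(y)$. The Bourgain–Chang theorem with $\eta=\varepsilon/4$ therefore gives $\sum_{y\in K_m}\psi(y)=o(t_m)$, uniformly over nontrivial $\psi$.

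By orthogonality, each element of $\mathbb F_p$ is the trace of $(1/p+o(1))t_m$ elements of $K_m$. Hence, for large $n$, we have $\operatorname{Tr}G_m=\mathbb F_p$ and $|G_m|\ge t_m-1\ge pn$. Proposition 10 now gives the first assertion. Optimality was proved in §5.1. ∎
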